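\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Mm}{\mathbb{M}}
\newcommand{\Oo}{\mathbb{O}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Vv}{\mathbb{V}}
\newcommand{\Xx}{\mathbb{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
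\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\Ad}{\mathbf{A}}
\newcommand{\half}{[\tfrac12]}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}

\title[Homotopy types of pieces of nilpotent cones]
{Homotopy types of pieces of nilpotent cones\\ for classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achar, Henderson and Sommers matched each nilpotent orbit of type $B_n$ or $C_n$ with a piece of the exotic nilpotent cone having the same number of $\F_q$-points. We prove that over $\C$ the orbit and the piece become homotopy equivalent once $2$ is inverted, and that the same holds for corresponding special pieces of the three cones. Inverting $2$ is necessary. For arbitrary locally closed unions of orbits, we obtain equivalences of completions at all odd primes, isomorphisms of cohomology rings over $\Z\half$, and Frobenius-equivariant isomorphisms in odd characteristic. We also show that the exotic special pieces are smooth, and prove the conjecture of Achar, Henderson and Sommers on rational smoothness.
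\end{abstract}

\maketitle

\section{Introduction}

Three nilpotent cones are attached to the Weyl group $\{\pm1\}\wr S_n$: the ordinary cones $\cN(\fo_{2n+1})$ and $\cN(\fsp_{2n})$, and Kato's exotic cone $\fN$ \cite{kato:exotic}. Each is divided into special pieces, indexed by the special representations of the Weyl group. Lusztig \cite{lusztig} found by computation that corresponding special pieces of the two ordinary cones have equally many $\F_q$-points. Achar, Henderson and Sommers \cite{ahs} refined this result. They grouped the orbits of $\fN$ into \emph{type-$B$ pieces}, and in a second way into \emph{type-$C$ pieces}, and proved that each ordinary orbit has as many $\F_q$-points as the piece with the same label.

These are numerical statements, and they leave open how the varieties are related outside characteristic $2$. A point count does not even determine the ordinary Betti numbers, since the varieties are not projective and their cohomology is not pure. The closest later work that we know is that of Clarke and Premet \cite{cp}. They identified nilpotent pieces with Hesselink strata, and studied nullcones of general modules under base change, obtaining point counts independent of the characteristic. In other directions, the local intersection cohomology of exotic orbit closures was determined by Kato \cite{kato:ext} and Shoji--Sorlin \cite{ss}. The description of ordinary special pieces as finite quotients of smooth varieties, due to Kraft and Procesi \cite{kp:special} in classical types, has been extended to all types over $\C$ in \cite{fjls,jlsy}.

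Our main result, Theorem \ref{thm:main}, replaces the equalities of \cite{ahs} by equivalences of spaces. It implies that a complex nilpotent orbit and its exotic piece have the same homotopy type away from $2$, and that so do corresponding special pieces in types $B_n$ and $C_n$. It also takes account of how the pieces are glued together. For \emph{every} locally closed union of orbits, it identifies the cohomology ring over $\Z\half$, and the completion at each odd prime, with those of the corresponding union of pieces. In odd characteristic it identifies the Frobenius actions in each cohomological degree, so the theorems of \cite{lusztig} and \cite{ahs} follow on taking traces. At the prime $2$ the comparison fails for every $n\geq1$.

We pass from one cone to another in characteristic $2$, using the bijection of Kato \cite{kato:def} in type $C$ and the deformation of \cite[Remark 4.2]{ahs} in type $B$. Kato used specialization to characteristic $2$ to compare Springer correspondences. The idea of obtaining homotopy equivalences in this way is due to Friedlander \cite{fr:isog}, who compared the classifying spaces of $SO_{2n+1}$ and $Sp_{2n}$. The difficulty here is that our varieties are not proper and are often singular, so their cohomology could a priori jump under specialization.

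In Section 3 we show that no jump occurs for unions of Hesselink strata, in any graded representation of a split reductive group. The argument applies Kirwan's recursion \cite{kirwan} to sheaves. In Section 4 we recognize the type-$B$ and type-$C$ pieces as the Hesselink strata for two gradings of the exotic representation, and deduce the parts of Theorem \ref{thm:main} that involve one prime at a time. In Section 5 we assemble the odd primes, by strong approximation for a unipotent group.

Section 6 concerns \cite[Conjecture 5.13]{ahs}, which predicts rational smoothness for the special pieces of $\fN$, and for those of the ordinary cones in characteristic $2$. We prove all cases of it, and find that the special pieces of $\fN$ are in fact smooth. The tool is a way of cutting a bipartition between two rows, in the spirit of the row removal of Kraft and Procesi \cite{kp:geom} and the product decompositions of slices in \cite{fjls}.

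\section{Bipartitions and pieces}

We first collect what we need from \cite{ahs}, and then state the main theorem. The letter $\tau$ stands for $B$ or $C$, and $\F$ is an algebraically closed field. Subvarieties are given their reduced structure.

\subsection{Bipartitions}
Let $\cQ_n$ be the set of bipartitions $\alpha=(\mu;\nu)$ of $n$, ordered by dominance of the sequences $(\mu_1,\nu_1,\mu_2,\nu_2,\dots)$. We call $(\mu_i,\nu_i)$ the $i$th \emph{row} of $\alpha$. Define sub-posets by the following conditions, imposed for all $i$:
\[
\cQ_n^{B,2}:\ \mu_i\geq\nu_i-2;\qquad
\cQ_n^B:\ \mu_i\geq\nu_i-2,\ \nu_i\geq\mu_{i+1};
\]
\[
\cQ_n^C:\ \mu_i\geq\nu_i-1,\ \nu_i\geq\mu_{i+1}-1.
\]
Put $\cQ_n^\circ=\cQ_n^B\cap\cQ_n^C$. Above any $\gamma=(\rho;\sigma)\in\cQ_n$ there is a least element $\gamma^\tau$ of $\cQ_n^\tau$ and a least element $\gamma^\circ$ of $\cQ_n^\circ$. By \cite[Definition 2.16, Proposition 2.24]{ahs}, $\gamma^\circ$ is obtained from $\gamma$ by the following replacements, which involve disjoint pairs of entries:
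\begin{align}
(\rho_i,\sigma_i)&\mapsto
\bigl(\lfloor\tfrac{\rho_i+\sigma_i}{2}\rfloor,\lceil\tfrac{\rho_i+\sigma_i}{2}\rceil\bigr)
&&\text{if }\rho_i<\sigma_i-1,\label{eqn:inrow}\\
(\sigma_i,\rho_{i+1})&\mapsto
\bigl(\lceil\tfrac{\sigma_i+\rho_{i+1}}{2}\rceil,\lfloor\tfrac{\sigma_i+\rho_{i+1}}{2}\rfloor\bigr)
&&\text{if }\sigma_i<\rho_{i+1}.\label{eqn:across}
\end{align}
If no replacement \eqref{eqn:inrow} occurs, then $\gamma^\circ=\gamma^B$.

\subsection{The three cones}
Let $V$ be the standard symplectic module of rank $2n$, and $\widetilde V$ the split quadratic module of rank $2n+1$. Let $G^C=Sp(V)$ and $G^B=SO(\widetilde V)$, with Lie algebras $\fg^C$ and $\fg^B$, and put
\[ S=\{x\in\End(V)\mid\langle xw,w\rangle=0\text{ for all }w\}. \]
All of these are defined over $\Z$. We identify the diagonal tori of both groups with $T=\Gm^n$; the Weyl groups and dominant chambers then agree. The exotic cone $\fN$ consists of the $(v,x)\in V\oplus S$ with $x$ nilpotent.

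In every characteristic, the $Sp(V)$-orbits $\Oo_\gamma$ in $\fN$ are indexed by $\cQ_n$. In characteristic $\neq2$, the nilpotent orbits $\cO_\alpha^\tau$ in $\fg^\tau$ are indexed by $\cQ_n^\tau$. In characteristic $2$, the nilpotent orbits $\cO_\gamma^{C,2}$ and $\cO_\gamma^{B,2}$ are indexed by $\cQ_n$ and $\cQ_n^{B,2}$ respectively. In all cases the closure order is the order on labels, and orbits with the same label have the same dimension \cite[Sections 2--4]{ahs}.

For $\alpha\in\cQ_n^\tau$, the \emph{type-$\tau$ piece} $\Tt_\alpha^\tau$ is the union of the $\Oo_\gamma$ with $\gamma^\tau=\alpha$. The analogous union of the $\cO_\gamma^{\tau,2}$ is written $\cT_\alpha^\tau$. For $\alpha\in\cQ_n^\circ$, the \emph{special pieces} $\Ss_\alpha\subseteq\fN$ and $\cS_\alpha^\tau\subseteq\fg^\tau$ are the unions of the orbits whose labels satisfy $\gamma^\circ=\alpha$. Each piece is open in the closure of the orbit labelled $\alpha$.

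For $\alpha\in\cQ_n^\tau$, let $h_\alpha\in X_*(T)$ be the dominant Jacobson--Morozov cocharacter of the complex orbit $\cO_\alpha^\tau$. Let $V_{\geq a}$ and $S_{\geq a}$ be the sums of its weight spaces of weight at least $a$. Put $s_C=1$ and $s_B=2$.

\begin{thm}[Achar--Henderson--Sommers]\label{thm:ahs}
\cite[Theorems 5.7, 5.12]{ahs}
Let $\alpha\in\cQ_n^\tau$. In any characteristic, $\Tt_\alpha^\tau$ is smooth and
$\overline{\Oo_\alpha}=Sp(V)\cdot(V_{\geq s_\tau}\oplus S_{\geq2})$.
\end{thm}

\subsection{The main theorem}
A subset $I\subseteq\cQ_n^\tau$ is \emph{convex} if it contains every element of $\cQ_n^\tau$ lying between two of its elements. Convex subsets index the locally closed unions of orbits $\cO_\alpha^\tau$. For a space $X$, write $X^\wedge_\ell$ for the Bousfield--Kan $\F_\ell$-completion. If $X$ is connected and $H_1(X;\Z\half)=0$, write $X\half$ for its localization away from $2$. This is a simply connected $\Z\half$-local space which receives a $\Z\half$-homology equivalence from $X$ \cite[VII.3]{bk}.

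\begin{thm}\label{thm:main}
Let $I\subseteq\cQ_n^\tau$ be convex, and put
\[ X=\bigcup_{\alpha\in I}\cO_\alpha^\tau,\qquad \Xx=\bigcup_{\alpha\in I}\Tt_\alpha^\tau. \]
In \textup{(1)--(3)}, take $\F=\C$ and use the classical topology.
\begin{enumerate}
\item For every odd prime $\ell$ there is a homotopy equivalence $X^\wedge_\ell\simeq\Xx^\wedge_\ell$. These equivalences are compatible with inclusions of convex subsets.
\item The graded rings $H^*(X;\Z\half)$ and $H^*(\Xx;\Z\half)$ are isomorphic. So are the graded groups $H_c^*(X;\Z\half)$ and $H_c^*(\Xx;\Z\half)$.
\item If $\Xx$ is connected and $H_1(\Xx;\Z\half)=0$, then the same is true of $X$, and $X\half\simeq\Xx\half$.
\item Let $\F=\overline{\F}_p$ with $p$ odd, and let $\ell\nmid2p$. There are Frobenius-equivariant isomorphisms
\[ H^*(X,\Q_\ell)\cong H^*(\Xx,\Q_\ell),\qquad H_c^*(X,\Q_\ell)\cong H_c^*(\Xx,\Q_\ell), \]
of graded algebras and of graded vector spaces respectively.
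\end{enumerate}
\end{thm}

For $I=\{\alpha\}$, part (4) and the trace formula give $|\cO_\alpha^\tau(\F_q)|=|\Tt_\alpha^\tau(\F_q)|$, which is the main theorem of \cite{ahs}. Parts (1) and (4) will be proved in Section 4, and parts (2) and (3) in Section 5.

\begin{cor}\label{cor:main}
Over $\C$ there are homotopy equivalences
\[
\cO_\alpha^\tau\half\simeq\Tt_\alpha^\tau\half\quad(\alpha\in\cQ_n^\tau),\qquad
\cS_\alpha^B\half\simeq\Ss_\alpha\half\simeq\cS_\alpha^C\half\quad(\alpha\in\cQ_n^\circ).
\]
\end{cor}

\begin{proof}
Take $I=\{\alpha\}$ or $I=\{\beta\in\cQ_n^\tau\mid\beta^\circ=\alpha\}$. Then $\Xx$ is $\Tt_\alpha^\tau$ or $\Ss_\alpha$, and is smooth by Theorem \ref{thm:ahs} or Theorem \ref{thm:smooth} below. Its dense orbit $\Oo_\alpha$ is simply connected, because $Sp(V)$ is simply connected and stabilizers in $\fN$ are connected \cite[Proposition 4.5]{kato:exotic}. Hence $\Xx$ is simply connected, and Theorem \ref{thm:main}(3) applies.
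\end{proof}

\begin{exam}
Let $n\geq1$ and $\alpha=((n);\varnothing)$. The regular orbit $\cO_\alpha^\tau=\cS_\alpha^\tau$ has the homotopy type of the adjoint group, so its fundamental group is $\Z/2$. Since $\Tt_\alpha^\tau$ is simply connected, Theorem \ref{thm:main}(1) fails for $\ell=2$, and (2) and (3) fail over $\Z$. For $n\geq3$, the spaces $\cS_\alpha^B$ and $\cS_\alpha^C$ are not homotopy equivalent either: their fourth homotopy groups are $0$ and $\Z/2$. For this $\alpha$, Corollary \ref{cor:main} recovers the classical comparison of $SO_{2n+1}$ and $Sp_{2n}$ away from $2$ \cite{harris,fr:isog}.
\end{exam}

\section{Hesselink strata in families}

In this section $G$ is any split reductive group over a noetherian affine scheme $D$, with a split maximal torus $T$ and a Borel subgroup containing it. Fix a Weyl-invariant positive definite rational form on $X_*(T)_\Q$. A \emph{graded module} is a $(G\times\Gm)$-module $M=\bigoplus M_{\chi,d}$ of finite rank, whose $(T\times\Gm)$-weight spaces are free and have degrees $d>0$. We regard it as a vector bundle $f:M\to D$.

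For $h\in X_*(T)_\Q$, let $P_h\supseteq L_h$ be the associated parabolic and Levi subgroups, and put
\[
M^{\geq h}=\bigoplus_{\langle\chi,h\rangle\geq d}M_{\chi,d},\qquad
M^h=\bigoplus_{\langle\chi,h\rangle=d}M_{\chi,d}.
\]
Then $M^h$ is a graded module for $L_h$, and the projection $p_h:M^{\geq h}\to M^h$ is $P_h$-equivariant. Let $Y_h$ be the image of the proper map $\pi_h:G\times^{P_h}M^{\geq h}\to M$.

For the sake of an induction, fix a subspace $\fa\subseteq X_*(T)_\Q$ containing the coroots. In later sections it will be the whole space. Let $\sH$ be the set of dominant $h\in\fa$ such that $h$ is the shortest vector of the convex set $\{h'\in\fa\mid M^{\geq h}\subseteq M^{\geq h'}\}$. It is finite, since there are only finitely many possibilities for $M^{\geq h}$. Define the nullcone and its \emph{strata} by
\[
\cN(M,\fa)=\bigcup_{h\in\sH}Y_h,\qquad
\Sigma_h=Y_h\setminus\bigcup_{h'\in\sH,\ |h'|<|h|}Y_{h'}\quad(h\in\sH).
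\]
The strata are locally closed, possibly empty, and their formation commutes with base change. Below, bijectivity always refers to geometric points.

\begin{thm}[Kempf, Hesselink, Kirwan, Ness]\label{thm:kempf}
The strata form a partition of $\cN(M,\fa)$. For $0\neq h\in\sH$, the map $\pi_h$ is bijective over $\Sigma_h$, and
\[
\pi_h^{-1}(\Sigma_h)=G\times^{P_h}p_h^{-1}\bigl(M^h\setminus\cN(M^h,\fa\cap h^\perp)\bigr).
\]
\end{thm}

\begin{proof}
We may work over an algebraically closed field. Let $G_\fa$ be the subgroup generated by the derived group and the subtorus determined by $\fa$. Suppose first that $M$ has a single degree. Then $\Sigma_h$ consists of the vectors for which a conjugate of $h$ is an optimal cocharacter of $G_\fa$. The assertions are the following standard facts \cite{kempf,hesselink,kirwan,ness}; see \cite[Section 2]{cp} for arbitrary characteristic. The optimal cocharacters of a vector are conjugate and define the same parabolic subgroup. Moreover, $h$ is optimal for $z\in M^{\geq h}$ exactly when $p_h(z)$ is semistable for $(L_h)_{\fa\cap h^\perp}$.

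In general, let $m$ be a common multiple of the degrees. Send $z=\sum z_d$ to $\iota(z)=\sum z_d^{\otimes m/d}$, in a module $M'$ of the single degree $m$. For every $h$, we have $z\in M^{\geq h}$ if and only if $\iota(z)\in (M')^{\geq h}$, and then $\iota(p_hz)=p_h\iota(z)$. So those facts for $M'$ imply them for $M$.
\end{proof}

A \emph{standard bundle} is a scheme $E=G\times^PN$, where $P$ is a standard parabolic subgroup and $N\subseteq M$ is a $P$-stable sum of weight spaces. It is smooth over $D$, and has a proper map $\pi:E\to M$. The module $M$ itself is an example.

\begin{defn}\label{defn:acc}
Consider pairs $(E,U)$, with $E$ a standard bundle and $U\subseteq E$ a $G$-stable locally closed subset. The \emph{accessible} pairs form the smallest class satisfying these rules.
\begin{enumerate}
\item[(a)] Every $(E,E)$ is accessible.
\item[(b)] If $U_1$ is open in $U$, and two of $(E,U)$, $(E,U_1)$, $(E,U\setminus U_1)$ are accessible, then so is the third.
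\item[(c)] Let $r:E'\to E$ be induced by inclusions $P'\subseteq P$ and $N'\subseteq N$. If $r$ is bijective over $U$ and $(E',r^{-1}U)$ is accessible, then so is $(E,U)$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:acc}
If $X$ is a locally closed union of strata, or if $X=M\setminus\cN(M,\fa)$, then $(M,X)$ is accessible.
\end{prop}

\begin{proof}
We use induction on $\dim\fa$, for all $G$ and $M$ at once. List the strata in order of increasing $|h|$. Each initial segment has closed union, so by (a) and (b) it suffices to treat a single stratum. The zero section $\Sigma_0$ is accessible by (a) and (c).

Let $h\neq0$. A standard bundle $E'=L_h\times^{P'}N'$ for $M^h$ gives a standard bundle
\[
G\times^{P_h}(M^{\geq h}\times_{M^h}E')=G\times^{P''}p_h^{-1}(N')
\]
for $M$, where $P''$ is the preimage of $P'$ in $P_h$. The left-hand side shows that this operation extends to stable subsets and respects (a), (b) and (c). By induction, $M^h\setminus\cN(M^h,\fa\cap h^\perp)$ is accessible in $M^h$. By Theorem \ref{thm:kempf}, the operation takes it to $\pi_h^{-1}(\Sigma_h)$, and (c) applies to $\pi_h$.
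\end{proof}

Let $\ell$ be a prime invertible on $D$, and let $\Lambda=\Z/\ell^m$. All sheaf functors are derived. Write $\Lambda_U$ for the constant \'etale sheaf on $U$ extended by zero. Call $K(E,U)=\pi_*\Lambda_U$ an \emph{accessible complex} if $(E,U)$ is accessible. Rule (b) gives a distinguished triangle of such complexes, and rule (c) gives an isomorphism, by proper base change. Thus accessible complexes lie in the triangulated category generated by the $K(E,E)$.

\begin{prop}\label{prop:const}
Let $K$ and $K'$ be accessible complexes.
\begin{enumerate}
\item Suppose that $D$ is strictly henselian, or is the affine line over an algebraically closed field. For every geometric point $b$ of $D$, restriction gives isomorphisms
\[
\Hom^*(K,K')\cong\Hom^*(K_b,K'_b),\qquad H^*(D,f_!K)\cong H_c^*(M_b,K_b).
\]
\item Let $D=\Spec\Q$ and $b=\Spec\overline\Q$, and use coefficients $\Q_\ell$. Then all Galois composition factors of $\Hom^*(K_b,K'_b)$ and $H_c^*(M_b,K_b)$ have the form $\Q_\ell(-j)$.
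\end{enumerate}
\end{prop}

\begin{proof}
By long exact sequences we may assume that $K=K(E,E)$ and $K'=K(E',E')$, where $E=G\times^PN$ and $E'=G\times^{P'}N'$. The Bruhat decomposition paves $E$ by affine spaces over $D$. Hence $f_!K$ is an iterated extension of complexes $\Lambda(-j)[-2j]$. In case (1), Tate twists are trivial and $R\Gamma(D,\Lambda)=\Lambda$. The assertions about compact supports follow.

The scheme $g:Z=E\times_ME'\to D$ is also paved by affine spaces over $D$. Indeed, decompose $G/P\times G/P'$ by the Bruhat cell of the first point and the relative position of the two points. Each part is an affine space, with points $(u\dot yP,u\dot yu'\dot wP')$. Here $y,w$ are fixed minimal coset representatives, and $u,u'$ run over products of root subgroups. The fibre of $Z$ at such a point is $u\dot yu'(N\cap\dot wN')$, and $N\cap\dot wN'$ is a sum of weight spaces. So $g_!\Lambda$ too is an iterated extension of complexes $\Lambda(-j)[-2j]$.

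Let $e$ be the relative dimension of the smooth map $a=f\pi':E'\to D$. For a bounded complex $F$ on $D$, the projection formula gives
\[ K'\otimes f^*F=\pi'_*a^*F=\pi'_*a^!F(-e)[-2e]. \]
Also $a_!(\pi')^*K=g_!\Lambda$ by proper base change. By adjunction,
\begin{equation}\label{eqn:dual}
\RHom(K,K'\otimes f^*F)\cong\RHom\bigl(g_!\Lambda,F(-e)[-2e]\bigr).
\end{equation}
Over $\overline\Q$, with $F$ the constant sheaf, this identifies $\Hom^i(K_b,K'_b)$ with the dual of $H_c^{2e-i}(Z_b)(e)$, and (2) follows.

For (1), let $F$ be the cone of $\Lambda\to b_*\Lambda$. Then $R\Gamma(D,F)=0$, so \eqref{eqn:dual} vanishes. Therefore $\Hom^*(K,K')$ maps isomorphically to $\Hom^*(K,K'\otimes f^*b_*\Lambda)$. Smooth base change for $a$ identifies $K'\otimes f^*b_*\Lambda$ with the direct image of $K'_b$ under $M_b\to M$. So the latter group is $\Hom^*(K_b,K'_b)$, and the map is restriction.
\end{proof}

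Extension by zero is fully faithful, so $\Hom^*(\Lambda_X,\Lambda_X)=H^*(X,\Lambda)$. We obtain:

\begin{cor}\label{cor:const}
Let $D$ be as in Proposition \ref{prop:const}\textup{(1)}, and let $X$ be a locally closed union of strata. For every geometric point $b$, the maps
\[ H^*(X,\Lambda)\to H^*(X_b,\Lambda),\qquad H^*(D,f_!\Lambda_X)\to H_c^*(X_b,\Lambda) \]
are isomorphisms. In particular, if one geometric fibre of $X$ is nonempty, all are.
\end{cor}

We also need invariance under purely inseparable maps, which need not be linear.

\begin{lem}\label{lem:insep}
Over an algebraically closed field, let $\phi:G\to G'$ be a bijective isogeny which is the identity on $T$ and matches the Borel subgroups. Let $\psi:M\to M'$ be a finite bijective morphism between graded modules, equivariant for $\phi\times\mathrm{id}$. Then $\psi$ matches the strata of $M$ and $M'$. More generally, $(\phi,\psi)$ induces universal homeomorphisms between the pairs $(E,U)$ used for $M$ and for $M'$ in the proof of Proposition \ref{prop:acc}.
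\end{lem}

\begin{proof}
Given $h$, choose $m>0$ with $mh$ integral, and let $c\in\Gm$ act by $((mh)(c),c^{-m})$. Then $M^{\geq h}$ is the set of points having a limit as $c\to0$, the limit map is $p_h$, and $M^h$ is the fixed locus. Since $\psi$ is proper and bijective, it matches these data. Hence it matches $\sH$, the $Y_h$ and the $\Sigma_h$. Its restriction $M^h\to(M')^h$ again satisfies the hypotheses, so the last assertion follows by induction on $\dim\fa$.
\end{proof}

\section{Comparing the nilpotent cones through characteristic $2$}

Give $\fg^\tau$ degree $2$. Let $\Vv^\tau$ be the $Sp(V)$-module $V\oplus S$, with $V$ in degree $s_\tau$ and $S$ in degree $2$. These are graded modules over $\Z$. Put $k=\overline\F_2$. We recall two constructions over $k$ from \cite[Sections 3, 4]{ahs}; both are defined over $\F_2$.

In type $C$ we have Kato's bijection
\[ \Psi:\Vv^C_k\to\fg_k^C,\qquad(v,x)\mapsto x+\langle v,\cdot\rangle v. \]
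It is $(Sp(V)\times\Gm)$-equivariant. It is finite, since it is homogeneous and $\Psi^{-1}(0)=\{0\}$. It takes $\Oo_\gamma$ to $\cO_\gamma^{C,2}$ by \cite[Theorem 3.5]{ahs}.

In type $B$, write $\widetilde V=ke_0\oplus V$, with quadratic form $\widetilde Q(ae_0+w)=a^2+Q(w)$. The action on $\widetilde V/ke_0$ gives a bijective isogeny $\Gamma:G^B\to Sp(V)$, which is the identity on $T$. We identify $\fg^B_k$ with the vector space $V\oplus S$, letting $(v,x)$ act by $e_0\mapsto0$ and $w\mapsto\langle v,w\rangle e_0+xw$. The adjoint action is then the case $t=1$ of
\[ g\cdot(v,x,t)=\bigl(\Gamma(g)v+t\,\kappa_g(x),\ \Gamma(g)x\Gamma(g)^{-1},\ t\bigr), \]
where $\kappa_g:S\to V$ is linear, and vanishes for $g\in T$. This formula defines a graded $G^B$-module $\Mm$ of degree $2$ over $\A^1_k$. Its fibre $\Mm_0$ is $\Vv_k^B$, with $G^B$ acting through $\Gamma$. The \emph{scalings} $(v,x,t)\mapsto(cv,x,ct)$ commute with $G^B$, and identify all fibres over $t\neq0$ with $\Mm_1=\fg^B_k$.

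Let $\gamma=(\rho;\sigma)$. For $x\in S$ of Jordan type $(\rho+\sigma)\cup(\rho+\sigma)$, put
\[ W_\gamma(x)=\sum_i x^{\rho_i}\ker(x^{\rho_i+\sigma_i}). \]
Such $x$ form one $Sp(V)$-orbit. By \cite[Propositions 4.6, 4.9]{ahs}, the conditions
\begin{align}
\langle v,w\rangle&=0\quad\text{for all }w\in W_\gamma(x),\label{eqn:E0}\\
\langle v,w\rangle^2+Q(xw)&=0\quad\text{for all }w\in W_\gamma(x),\label{eqn:E1}
\end{align}
on pairs $(v,x)$ with $x$ of this type define dense open subsets of $\overline{\Oo_\gamma}$ and of $\overline{\cO_\gamma^{B,2}}$ respectively. The first statement holds in any characteristic, with the same proof. In the second, $\gamma\in\cQ_n^{B,2}$. This makes $xW_\gamma(x)$ isotropic, so the left side of \eqref{eqn:E1} is additive on $W_\gamma(x)$. Thus the condition can equally be imposed on each summand, as it is in \cite{ahs}.

\begin{lem}\label{lem:limit}
Let $Y\subseteq\Mm$ be closed and stable under $G^B$ and the scalings. If $Y_1\supseteq\cO_\gamma^{B,2}$, then $Y_0\supseteq\Oo_\gamma$.
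\end{lem}

\begin{proof}
Choose $(v,x)\in\cO_\gamma^{B,2}$, and then $u$ with $(u,x)\in\Oo_\gamma$. For $c\neq0$, the pair $(v+c^{-1}u,x)$ satisfies \eqref{eqn:E1}, so it lies in $Y_1$. Hence $(cv+u,x,c)\in Y$ for all $c\neq0$, and therefore for $c=0$.
\end{proof}

The Lie algebra cases of the next result are known; see \cite{cp}. What we need in addition is that both kinds of exotic pieces are Hesselink strata.

\begin{prop}\label{prop:strata}
In every geometric fibre of $\fg^\tau$ or $\Vv^\tau$, and of $\Mm$ when $\tau=B$, the nonempty strata are the $\Sigma_{h_\alpha}$ with $\alpha\in\cQ_n^\tau$, and
\begin{equation}\label{eqn:closure}
Y_{h_\alpha}=\bigcup_{\beta\in\cQ_n^\tau,\ \beta\leq\alpha}\Sigma_{h_\beta}.
\end{equation}
In $\Vv^\tau$ the stratum $\Sigma_{h_\alpha}$ is $\Tt_\alpha^\tau$. In $\fg^\tau$ it is $\cO_\alpha^\tau$ in characteristic $\neq2$, and $\cT_\alpha^\tau$ in characteristic $2$.
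\end{prop}

\begin{proof}
In $\fg_\C^\tau$, Jacobson--Morozov cocharacters are optimal, so the nonempty strata are indexed by the $h_\alpha$ \cite{hesselink,cp}. Corollary \ref{cor:const}, applied over the strict henselizations of $\Z$ and over $\A^1_k$, and Lemma \ref{lem:insep} carry this to all the other fibres.

Next, in each fibre $Y_{h_\alpha}$ is the closure of the orbit labelled $\alpha$. For $\fg^\tau$ in characteristic $\neq2$ this is the usual resolution of an orbit closure \cite[Sections 5, 8]{jantzen}. For $\Vv^\tau$ it is Theorem \ref{thm:ahs}, and for $\fg^C_k$ it follows by applying $\Psi$. For $\fg_k^B$, consider the irreducible variety $Y=Y_{h_\alpha}\subseteq\Mm$. It dominates $\A^1_k$, so $\dim Y_1=\dim Y_0=\dim\Oo_\alpha$. Being irreducible, $Y_1$ is the closure of some $\cO_\gamma^{B,2}$. Lemma \ref{lem:limit} gives $\Oo_\gamma\subseteq\overline{\Oo_\alpha}$, and the dimensions force $\gamma=\alpha$.

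If $\beta<\alpha$ in $\cQ_n^\tau$, then $\varnothing\neq\Sigma_{h_\beta}\subseteq Y_{h_\alpha}$. Since the strata are disjoint, $|h_\beta|<|h_\alpha|$. A point of the orbit labelled $\gamma$ lies in $Y_{h_\alpha}$ exactly when $\alpha\geq\gamma^\tau$. The shortest of these $h_\alpha$ is $h_{\gamma^\tau}$, which therefore labels its stratum. All the assertions follow.
\end{proof}

Let $R\subseteq\overline\Q\subseteq\C$ be a strict henselization of $\Z_{(2)}$, with residue field $k$. We have two chains of morphisms:
\begin{equation}\label{eqn:chain}
\begin{gathered}
\fg^C_\C\to\fg^C_R\leftarrow\fg^C_k\xleftarrow{\ \Psi\ }\Vv^C_k\to\Vv^C_R\leftarrow\Vv^C_\C,\\
\fg^B_\C\to\fg^B_R\leftarrow\fg^B_k\to\Mm\leftarrow\Mm_0
\xrightarrow{(\Gamma,\mathrm{id})}\Vv^B_k\to\Vv^B_R\leftarrow\Vv^B_\C.
\end{gathered}
\end{equation}
The labelled arrows are covered by Lemma \ref{lem:insep}. Every other arrow is the map from a geometric fibre, as in Corollary \ref{cor:const}.

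Let $I$ be convex. It is a difference of two lower sets, so by \eqref{eqn:closure} the union $\bigcup_{\alpha\in I}\Sigma_{h_\alpha}$ is locally closed in every term. These unions form a chain joining $X$ to $\Xx$, in which each arrow induces an isomorphism on cohomology with coefficients $\Z/\ell^m$, for $\ell$ odd. Using Artin's comparison theorem at the two ends and passing to the limit, we obtain graded ring isomorphisms
\begin{equation}\label{eqn:theta}
\theta_\ell:H^*(X;\Z_\ell)\xrightarrow{\ \sim\ }H^*(\Xx;\Z_\ell).
\end{equation}
In the same way we obtain isomorphisms on $H_c^*$, also written $\theta_\ell$.

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(1)}]
We use two facts from \'etale homotopy theory \cite[Theorems 4.3, 12.9]{am}, \cite[Chapters 6, 8]{fr:book}. A morphism of noetherian schemes which is an isomorphism on $\F_\ell$-cohomology induces an equivalence of $\ell$-completed \'etale homotopy types. For a complex variety, the homotopy limit of this completed type is the Bousfield--Kan completion of the space of complex points. Apply these to the chain joining $X$ to $\Xx$. That chain is functorial for inclusions of convex subsets, so the equivalences are too.
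\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(4)}]
Let $H$ and $H'$ be the $\Q_\ell$-cohomology of $X_{\overline\Q}$ and $\Xx_{\overline\Q}$, both with or both without compact supports. Apply Corollary \ref{cor:const} over the strict henselization at any prime $r\neq\ell$. It shows that $H$ and $H'$ are unramified at $r$. It also identifies them with the cohomology of the fibres over $\overline\F_r$, compatibly with products and with a geometric Frobenius element $F_r$.

After replacing $\C$ by $\overline\Q$, the element $F_2$ acts on the whole of \eqref{eqn:chain}. Hence $\theta_\ell:H\to H'$ commutes with $F_2$. We must pass from $F_2$ to $F_p$.

Both $H$ and $H'$ have Galois-stable weight filtrations $W$ \cite{deligne}. By Proposition \ref{prop:const}(2), only even weights occur, and $\gr^W_{2j}$ is an iterated extension of copies of $\Q_\ell(-j)$. So for every $r\neq\ell$, the subspace $W_{2j}$ is the sum of the generalized eigenspaces of $F_r$ with eigenvalues $r^i$, $i\leq j$. Taking $r=2$ shows that $\theta_\ell$ respects $W$.

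The Galois action on $(\gr^W_{2j}H)(j)$, and likewise for $H'$, is unipotent. It therefore factors through the Galois group $\Pi$ of the maximal pro-$\ell$ extension of $\Q$ unramified outside $\ell$. By the Kronecker--Weber theorem, the abelianization of $\Pi$ is $\Z_\ell^\times/\mu_{\ell-1}\cong\Z_\ell$. A pro-$\ell$ group with procyclic abelianization is procyclic, so $\Pi\cong\Z_\ell$. The image of $F_2$ in $\Pi$ is nonzero, because $2$ is not a root of unity. A continuous unipotent representation of $\Z_\ell$ has the form $a\mapsto\exp(aN)$, so a linear map intertwining the actions of one nonzero element intertwines them all. Thus $\gr^W\theta_\ell$ is Galois-equivariant.

Finally, the generalized eigenspaces of $F_p$ give isomorphisms $H\cong\gr^WH$ and $H'\cong\gr^WH'$ which respect degrees, products and $F_p$. Composing them with $\gr^W\theta_\ell$ proves the result.
\end{proof}

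\section{Comparing rational structures}

Spaces with equivalent completions need not be equivalent, and the same is true of rings. To assemble the $\theta_\ell$, we show that they are rational up to a unipotent error. Throughout this section, $\ell$ runs over the odd primes.

\begin{defn}
A \emph{comparison} is a pair of finite-dimensional $\Q$-vector spaces $H,H'$, together with an isomorphism $H\otimes\Q_\ell\to H'\otimes\Q_\ell$ for each $\ell$. It is \emph{rational} if all these come from one isomorphism $H\to H'$. It is \emph{triangular} if it is an iterated extension of rational comparisons.
\end{defn}

With pairs of compatible $\Q$-linear maps as morphisms, comparisons form an abelian category. Subobjects and quotients of rational comparisons are rational. Hence triangular comparisons are closed under subobjects, quotients and extensions. They are also closed under duals and tensor products.

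\begin{prop}\label{prop:tri}
For each $i$, the maps $\theta_\ell$ form a triangular comparison between $H^i(X;\Q)$ and $H^i(\Xx;\Q)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:insep} and base change, the proof of Proposition \ref{prop:acc} uses the same finite list of pairs $(E,U)$, and the same applications of the rules, in every term of \eqref{eqn:chain}. The complexes $K(E,U)$ correspond under pullback along the arrows. So do the triangles and isomorphisms given by rules (b) and (c). At the two ends, all of these are also defined with $\Q$-coefficients in the classical topology.

For any two complexes $K,K'$ in the list, Proposition \ref{prop:const}(1) therefore makes the groups $\Hom^i(K,K')$ at the two ends into a comparison. Rules (b) and (c) give long exact sequences and isomorphisms of comparisons, in each variable. The case we want is $K=K'=\Q_X$, so it suffices to treat $K=K(E,E)$ and $K'=K(E',E')$.

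Use the notation $Z$ and $e$ from the proof of Proposition \ref{prop:const}. By adjunction, an element of $\Hom^i(K,K')$ is a morphism from $(\pi')^*K$ to the shifted constant sheaf on $E'$. Applying compactly supported cohomology gives a pairing
\[ \Hom^i(K,K')\times H_c^{2e-i}(Z)\to H_c^{2e}(E'). \]
Over a base $D$, we read $H_c^*(Z)$ as $H^*(D,g_!\Lambda)$, and similarly for $E'$. The pairing is compatible with every arrow of the chain. At the two ends it is perfect, by Poincar\'e duality on $E'$. So it suffices to show that the comparisons $H_c^*(Z)$ and $H_c^*(E')$ are triangular.

The pavings of $Z$ and $E'$ are defined by Bruhat cells, so they correspond along the chain. By excision we are reduced to the one-dimensional comparison $H_c^{2d}(C)$, for a single cell $C$ of dimension $d$. Trivialize $\Z_\ell(1)$ throughout by the roots of unity $\exp(2\pi\sqrt{-1}/\ell^m)\in R$. The trace map on $H_c^{2d}(C)$ then agrees at both ends with the complex orientation. It commutes with base change. Under the one labelled arrow, it is multiplied by the degree of the induced finite map of cells. This degree is an integer independent of $\ell$, so the comparison is rational.
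\end{proof}

Let $\Ad=\Q\otimes\prod_\ell\Z_\ell$ be the ring of finite ad\`eles away from $2$. A torsor $\mathbf J$ under a unipotent algebraic group over $\Q$ is trivial, and is thus isomorphic to an affine space. Since $\Q$ is dense in $\Ad$,
\begin{equation}\label{eqn:approx}
\mathbf J(\Q)\text{ is dense in }\mathbf J(\Ad).
\end{equation}

By Proposition \ref{prop:tri}, we can filter each $H^i(X;\Q)$ and $H^i(\Xx;\Q)$ so that all the $\theta_\ell$ respect the filtrations, and induce one rational isomorphism $\bar\theta$ on the associated graded spaces. Let $\mathbf I$ be the $\Q$-scheme of graded ring isomorphisms $H^*(X;\Q)\to H^*(\Xx;\Q)$ which respect the filtrations and induce $\bar\theta$. The $\theta_\ell$ are integral, so they define a point $\theta\in\mathbf I(\Ad)$. In particular $\mathbf I$ is nonempty. It is a torsor under the unipotent group $\mathbf U$ of filtered graded ring automorphisms acting trivially on the associated graded space.

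\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(2)}]
A finitely generated $\Z\half$-module is determined by its completions, which settles the case of $H_c^*$.

Let $A$ and $A'$ be the two cohomology rings over $\Z\half$, with torsion ideals $J$ and $J'$. Choose an odd integer $m>0$ killing $J$ and $J'$. By \eqref{eqn:approx}, there is a point of $\mathbf I(\Q)$ so close to $\theta$ that it gives an isomorphism $A/J\to A'/J'$ congruent to $\theta$ modulo $m$. Since $J\cap mA=0$, we have
\[ A=A/J\times_{A/(J+mA)}A/mA, \]
and likewise for $A'$. So this isomorphism and $\theta\bmod m$ glue to a graded ring isomorphism $A\to A'$.
\end{proof}

For homotopy types we use the following results, which underlie the ad\`elic description of the genus of a finite complex.

\begin{thm}[Sullivan, Wilkerson]\label{thm:sw}
\cite{sul:gen}, \cite[Sections 6, 10]{sul:inf}, \cite{wilkerson}
Let $Y,Y'$ be simply connected finite complexes. The homotopy classes of isomorphisms between their minimal models, over extension fields of $\Q$, are the points of an affine $\Q$-scheme $\mathbf E(Y,Y')$ with these properties.
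\begin{enumerate}
\item $\mathbf E(Y,Y)$ is a linear algebraic group, and $\mathbf E(Y,Y')$ is empty or a torsor under it. The induced map on cohomology depends algebraically on the point, and the subgroup of $\mathbf E(Y,Y)$ acting trivially on cohomology is unipotent.
\item A family of equivalences $Y^\wedge_\ell\simeq(Y')^\wedge_\ell$ determines an $\Ad$-point of $\mathbf E(Y,Y')$, compatibly with composition and with cohomology. For $Y'=Y$, the points so obtained form an open subgroup $\mathcal K$ of $\mathbf E(Y,Y)(\Ad)$.
\item \textup{(}The arithmetic square.\textup{)} If the point determined by some such family is rational, then $Y\half\simeq Y'\half$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(3)}]
By part (2), $X$ is connected and $H_1(X;\Z\half)=0$. The spaces $X\half$ and $\Xx\half$ are simply connected, and their total reduced homology is finitely generated over $\Z\half$. They are therefore localizations of simply connected finite complexes $Y$ and $Y'$. These have the same completions at odd primes as $X$ and $\Xx$.

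Let $\mathbf J\subseteq\mathbf E(Y,Y')$ be the preimage of $\mathbf I$. The equivalences of part (1) induce the $\theta_\ell$, so they give a point $\phi\in\mathbf J(\Ad)$. Thus $\mathbf J$ is a torsor under the preimage $\mathbf U'$ of $\mathbf U$ in $\mathbf E(Y,Y)$, which is unipotent by Theorem \ref{thm:sw}(1). The set $\phi\cdot(\mathcal K\cap\mathbf U'(\Ad))$ is open in $\mathbf J(\Ad)$, so it contains a rational point by \eqref{eqn:approx}. Every point of this set comes from a family of equivalences of completions. Now apply Theorem \ref{thm:sw}(3).
\end{proof}

\section{Smoothness of special pieces}

We now prove \cite[Conjecture 5.13]{ahs}, with a stronger conclusion in the exotic case. Theorem \ref{thm:main} is not used in this section.

\begin{thm}\label{thm:smooth}
Let $\alpha\in\cQ_n^\circ$.
\begin{enumerate}
\item In any characteristic, $\Ss_\alpha$ is smooth.
\item In characteristic $2$, both $\cS_\alpha^B$ and $\cS_\alpha^C$ are rationally smooth.
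\end{enumerate}
\end{thm}

Rational smoothness is invariant under universal homeomorphisms and smooth equivalence, and is preserved by products. In particular, the assertion about $\cS_\alpha^C=\Psi(\Ss_\alpha)$ follows from (1). To treat type $B$ alongside the exotic case, we introduce in characteristic $2$ the $Sp(V)$-variety
\[
\fN'=\left\{(x,q)\ \middle|\
\begin{array}{l}x\in S\text{ nilpotent},\ q\text{ a quadratic form on }V,\\
q(u+w)-q(u)-q(w)=\langle xu,xw\rangle\end{array}\right\}.
\]
Send $y=(v,x)\in\cN(\fg^B)$ to $(x,q)$, where $q(w)=\widetilde Q(yw)=\langle v,w\rangle^2+Q(xw)$. This morphism is $\Gamma$-equivariant. It is bijective, because a quadratic form with zero polarization is the square of a unique linear form. It is finite, because the squares of the coordinates of $v$ are regular functions of $(x,q)$. So we may replace $\cN(\fg^B)$ by $\fN'$.

We treat $\fN$ and $\fN'$ together; in the second case all labels are taken in $\cQ_n^{B,2}$. A point of either cone is a pair $z=(x,\varphi)$, where $\varphi$ is the function $\langle v,\cdot\rangle$ or $q$ on $V$. For an $x$-stable orthogonal decomposition $V=V'\oplus V''$, the function $\varphi$ is the sum of its restrictions, and we write $z=z'\oplus z''$. Conversely, any two points of the cones for $V'$ and $V''$ have such a direct sum.

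Let $O_\alpha$ be the orbit labelled $\alpha=(\mu;\nu)$, and $Z_\alpha$ its closure. By \eqref{eqn:E0} and \eqref{eqn:E1}, the set
\[
E_\alpha=\{(x,\varphi)\mid x\text{ has type }(\mu+\nu)\cup(\mu+\nu),\ \varphi|_{W_\alpha(x)}=0\}
\]
is open and dense in $Z_\alpha$. Over the orbit of $x$, the conditions on $\varphi$ form a solvable affine-linear system of constant rank. So $E_\alpha$ is an affine bundle over that orbit, and is smooth.

Fix $r\geq1$. For any bipartition $\alpha$, let $\alpha'$ consist of its first $r$ rows and $\alpha''$ of the remaining rows.

\begin{prop}\label{prop:cut}
Suppose that $\gamma\leq\alpha$ and $|\gamma'|=|\alpha'|$. Then the singularity of $Z_\alpha$ at $O_\gamma$ is smoothly equivalent to that of $Z_{\alpha'}\times Z_{\alpha''}$ at $O_{\gamma'}\times O_{\gamma''}$.
\end{prop}

\begin{proof}
The hypotheses give $\gamma'\leq\alpha'$ and $\gamma''\leq\alpha''$. Put $n'=|\alpha'|$ and $\lambda=\mu+\nu$, and fix an orthogonal decomposition $V=V'\oplus V''$ with $\dim V'=2n'$.

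Suppose that $x$ has type $\lambda\cup\lambda$, and write $V=\bigoplus V_i$, where $V_i$ is a sum of two Jordan blocks of size $\lambda_i$. The component of $x^{\mu_i}\ker(x^{\lambda_i})$ in $V_j$ is $x^{\mu_i+\max(0,\lambda_j-\lambda_i)}V_j$. This lies in $x^{\mu_j}V_j$, because $\mu$ and $\nu$ are partitions. Hence $W_\alpha(x)=\bigoplus x^{\mu_i}V_i$. Consequently, when $x'$ and $x''$ have the Jordan types belonging to $\alpha'$ and $\alpha''$,
\begin{equation}\label{eqn:sum}
z'\oplus z''\in E_\alpha\iff z'\in E_{\alpha'}\text{ and }z''\in E_{\alpha''}.
\end{equation}
Taking closures, direct sum maps $Z_{\alpha'}\times Z_{\alpha''}$ into $Z_\alpha$.

For $(z,u)\in Z_\alpha\times V^{2r}$, let $L(z,u)=\sum_j\F[x]u_j$. If $z\in E_\alpha$, the Jordan type on this submodule has at most $2r$ parts, and its diagram lies inside that of $\lambda\cup\lambda$. So $\dim L(z,u)\leq2n'$ for such $z$, and then for all $z$ by semicontinuity. It follows that
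\[ \Omega=\{(z,u)\mid L(z,u)\text{ is nondegenerate of dimension }2n'\} \]
is open in $Z_\alpha\times V^{2r}$, and that $L$ and $L^\perp$ are symplectic subbundles over $\Omega$. Let $\widetilde\Omega$ be the variety of triples $(z,u,g)$ with $(z,u)\in\Omega$, $g\in Sp(V)$ and $gV'=L(z,u)$. It is an $(Sp(V')\times Sp(V''))$-torsor over $\Omega$, and hence is smooth over $Z_\alpha$.

For a point of $\widetilde\Omega$, write $g^{-1}z=z'\oplus z''$. If $z\in E_\alpha$, then $L(z,u)$ is a direct summand of dimension $2n'$ with at most $2r$ Jordan blocks. Its block sizes must therefore be the $2r$ largest parts of $\lambda\cup\lambda$, and \eqref{eqn:sum} applies. By density, $(z',z'')\in Z_{\alpha'}\times Z_{\alpha''}$ on all of $\widetilde\Omega$. So $(z,u,g)\mapsto(g,z',z'',g^{-1}u)$ identifies $\widetilde\Omega$ with the open subset of
\[ Sp(V)\times Z_{\alpha'}\times Z_{\alpha''}\times(V')^{2r} \]
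where the $2r$ vectors generate $V'$ over $\F[x']$; the inverse is given by direct sum. Thus $\widetilde\Omega$ is also smooth over $Z_{\alpha'}\times Z_{\alpha''}$.

It remains to find a point of $\widetilde\Omega$ lying over both $O_\gamma$ and $O_{\gamma'}\times O_{\gamma''}$. Fix $x'$ and $x''$ of the Jordan types belonging to $\gamma'$ and $\gamma''$. By \eqref{eqn:sum} for $\gamma$, the fibre of $E_\gamma$ over $x'\oplus x''$ is the product of the fibres of $E_{\gamma'}$ and $E_{\gamma''}$. Both $O_\gamma$ and $O_{\gamma'}\times O_{\gamma''}$ meet this affine space in nonempty open sets, so they have a common point. It lifts to $\widetilde\Omega$, because $x'$ has at most $2r$ blocks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $\gamma=(\rho;\sigma)$ label an orbit with $\gamma^\circ=\alpha$. We must show that $Z_\alpha$ is smooth at $O_\gamma$ in the case of $\fN$, and rationally smooth there in the case of $\fN'$.

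If $\sigma_r\geq\rho_{r+1}$, then no replacement \eqref{eqn:across} joins rows $r$ and $r+1$. Hence $\alpha'=(\gamma')^\circ$ and $\alpha''=(\gamma'')^\circ$, and Proposition \ref{prop:cut} applies. By induction on the number of rows, we may assume that $\sigma_i<\rho_{i+1}$ for every pair of consecutive nonzero rows.

\textbf{Case 1:} $\gamma$ has at most one nonzero row. Then $\rho+\sigma=\mu+\nu$ and $\rho_1\leq\mu_1$. So $O_\gamma$ lies in the smooth open subset $E_\alpha$.

\textbf{Case 2:} $\gamma$ has at least two nonzero rows. For consecutive nonzero rows we have $\rho_i\geq\rho_{i+1}>\sigma_i\geq\sigma_{i+1}$. So no replacement \eqref{eqn:inrow} occurs, and $\alpha=\gamma^B$. In $\fN$, the orbit $O_\gamma$ then lies in the open subset $\Tt_\alpha^B$ of $Z_\alpha$, which is smooth by Theorem \ref{thm:ahs}. In $\fN'$ it lies in the image of $\cT_\alpha^B$. By Proposition \ref{prop:strata} and Theorem \ref{thm:kempf}, this open subset of $Z_\alpha$ receives a proper bijective morphism from a smooth variety, so it is rationally smooth.
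\end{proof}

\begin{exam}
The first case in which smoothness was left undecided in \cite[Example 5.14]{ahs} is $\alpha=((21);(21))$, at the orbit $\gamma=((1^3);(3))$. Cut after the first row. This gives $\gamma'=((1);(3))$ and $\alpha'=((2);(2))$, which fall under Case 1, and $\gamma''=((1^2);\varnothing)$ and $\alpha''=((1);(1))$, which fall under Case 2. So the $58$-dimensional variety $\Ss_\alpha$ is smooth. By Corollary \ref{cor:main}, it has the homotopy type, away from $2$, of the corresponding special pieces of both $\fo_{13}$ and $\fsp_{12}$.
\end{exam}

\end{document}
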